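# When charge binds: a no-bound theorem and its exact range for charged rotating $d=5$ black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** No timelike or null geodesic is radially bound outside a five-dimensional Myers-Perry black hole. This paper determines what becomes of that theorem for the rotating black holes of $U(1)^3$ supergravity, which carry two spins, three electric charges and a cosmological constant $\Lambda$. Null geodesics are never bound, whatever the sign of $\Lambda$. For $\Lambda\ge0$, timelike geodesics never lie in a potential well. For $\Lambda=0$, a bound timelike geodesic of energy $E$ and mass $m$ exists if and only if the charges are not all equal in magnitude, the spins differ in magnitude, and $|E|>m$. In minimal supergravity with $\Lambda\geq0$, the no-bound theorem holds for particles of any charge-to-mass ratio, whereas unequal charges allow stable magnetic trapping. The exclusion results follow from a convexity property of the radial potential that does not require separability.

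## I. Introduction

Wilkins showed in 1972 that a massive particle can oscillate forever between two radii outside a Kerr black hole, while a photon cannot [1]. In what follows, an orbit is called *bound* if its radius is not constant and remains, for all times, in a compact interval of the exterior. Orbits of constant radius are called *spherical* and are treated separately.

In five dimensions the Newtonian potential and the centrifugal barrier both decay as $1/r^2$, and the static black hole has no bound orbits [2]. For the rotating Myers-Perry (MP) solution [3], stable circular orbits were excluded on the two symmetry axes in [4]. Novo then excluded all bound timelike and null geodesics, for arbitrary spins [5]. A root-counting argument for the null case also appears in [6], and normal hyperbolicity of the null trapped set in the full subextremal range is proved in [7]. The result fails in six dimensions [8].

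Ref. [5] closes by asking whether charge changes this picture for a spinning black hole. No closed-form solution is available in pure Einstein-Maxwell theory, but supergravity provides a large family. It comprises the three-charge solution of Cvetič and Youm [9], the solution of minimal supergravity of Chong, Cvetič, Lü and Pope (CCLP) [10], and Wu's three-charge solution with a cosmological constant [11]. The separability of particle motion on these backgrounds is well understood [12–15], and the separable orbits have been integrated in closed form [16–18]. Photon spheres of static supergravity black holes were studied in [19]. To my knowledge, no theorem on bound motion is available for the rotating family.

The method of [5], which tracks the signs of the coefficients of a cubic, does not carry over. The coefficients become unwieldy, and massive geodesics do not separate when both the charges and the spins are unequal. This paper instead uses the signature of the metric to locate a point *behind* the horizon at which the radial potential is non-positive for all momenta. That point forces a convexity property *outside* the horizon, with or without separability. The theorem of [5] is recovered when the charges and $\Lambda$ vanish.

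Section II presents the solution and the equations of motion, and Sec. III proves the convexity property. Timelike geodesics, null geodesics and charged particles are treated in Secs. IV, V and VI. Section VII deals with degenerate horizons. The results are collected as a theorem in Sec. VIII.

## II. The three-charge solution

The solution [11] depends on a mass parameter $\mu>0$, spins $a,b$, three boosts $\delta_i$, and $\gamma=-\Lambda/6$. Write $s_i=\sinh\delta_i$, $c_i=\cosh\delta_i$ and $Q_i=\mu s_i^2$, ordered so that $Q_1\le Q_2\le Q_3$. The charges are called *equal* if $Q_1=Q_2=Q_3$, and *unequal* otherwise. With $x=r^2$, define

$$
y=a^2\cos^2\theta+b^2\sin^2\theta,\qquad \Sigma=x+y,\qquad G(\Sigma)=\prod_{i=1}^3(\Sigma+Q_i)^{1/3},
$$

together with $\Delta_\theta=1-\gamma y$, $\chi_a=1-\gamma a^2$ and $\chi_b=1-\gamma b^2$. Either sign of $\gamma$ is allowed, provided that $\chi_a$, $\chi_b$, $1+\gamma a^2s_i^2$ and $1+\gamma b^2s_i^2$ are positive, so that the fields are real.

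With $z^A=(t,\phi,\psi)$ and $0\le\theta\le\pi/2$, the Einstein-frame metric is

$$
ds^2=G\left[\frac{dx^2}{4\Delta}+\frac{d\theta^2}{\Delta_\theta}+h_{AB}\,dz^Adz^B\right],\qquad 
\Sigma\,h=\eta+\sum_i\frac{Q_i\,K_i^2}{D_i(\Sigma+Q_i)},\tag{1}
$$

where $D_i=\prod_{j\ne i}(s_i^2-s_j^2)$ and

$$
\eta=-\frac{(1+\gamma x)\Delta_\theta}{\chi_a\chi_b}dt^2+\frac{(x+a^2)\sin^2\theta}{\chi_a}d\phi^2+\frac{(x+b^2)\cos^2\theta}{\chi_b}d\psi^2 .
$$

The gauge fields are $A_i=\mu K_i/(\Sigma+Q_i)$. Each $K_i$ is a real constant combination of $\Delta_\theta dt$, $\sin^2\theta\,d\phi$ and $\cos^2\theta\,d\psi$. The function $\Delta(x)$ is a polynomial of degree at most three, whose $x^3$ coefficient is $\gamma$. The full expressions are Eqs. (10) and (11) of [11]. For $\gamma=0$ they reduce to $\Delta=(x+a^2)(x+b^2)-\mu x$ and

$$
K_1=s_1c_1\,dt-s_1c_2c_3\,(a\sin^2\theta\,d\phi+b\cos^2\theta\,d\psi)+c_1s_2s_3\,(b\sin^2\theta\,d\phi+a\cos^2\theta\,d\psi),\tag{2}
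$$

with $K_2$ and $K_3$ given by cyclic permutation. In that case one also has $g_{tt}=-\Sigma(\Sigma-\mu)/G^2$.

Three known properties of (1) will be used.

* **(P1)** The determinant is $\det h=-\Delta\Delta_\theta\sin^2\theta\cos^2\theta/(\chi_a^2\chi_b^2G^3)$. See Eq. (12) of [11] or Eq. (20) of [18].
* **(P2)** One has $\sum_iK_i^2/D_i=-\eta|_{\Sigma=0}$. This is the matrix inverse of Eq. (39) of [18]. In particular, off the axes the $K_i$ are linearly independent when $a^2\neq b^2$ and the $Q_i$ are distinct.
* **(P3)** The inverse splits as $h^{AB}=U^{AB}(\theta)-W^{AB}(x)$ [14, 15, 18].

Since $\eta$ is affine in $x$, (P2) removes the apparent pole of $h$ at $\Sigma=0$:

$$
h=h_0(\theta)-\sum_i\frac{K_i^2}{D_i(\Sigma+Q_i)},\qquad h_0=\partial_x\eta .\tag{3}
$$

The components of $K_i^2$ are polynomials in $s_i^2$ with coefficients symmetric in the three charges. The sum in (3) is therefore a second divided difference, and it extends continuously to coinciding $Q_i$. These limits, which include MP, are part of the family. At fixed $\theta$, the metric is regular for $x>x_s:=-y-Q_1$, apart from the coordinate singularities at $\Delta=0$.

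The black hole is assumed to be *regular*. This means that the horizon is a zero $x_+$ of $\Delta$, that $x_+>x_s$ for every $\theta$, and that its cross-sections are spacelike, so the $(\phi,\psi)$ block of $h$ is positive definite there off the axes. Extremal horizons are allowed. The exterior is $I=(x_+,x_c)$, on which $\Delta>0$. Here $x_c$ is the cosmological horizon if $\Lambda>0$, and $x_c=\infty$ otherwise.

### A. Equations of motion

Let $p_A=(-E,\Phi,\Psi)$ be the conserved momenta of a geodesic of mass $m$. A prime on a coordinate denotes $G$ times its derivative with respect to the affine parameter, that is, its derivative in Mino time $\tau$. The motion in $(x,\theta)$ is generated by one half of the left-hand side of the constraint

$$
4\Delta p_x^2+\Delta_\theta p_\theta^2+V=0,\qquad V(x,\theta)=h^{AB}p_Ap_B+m^2G(x+y).\tag{4}
$$

Introduce $\xi$ by $d\xi=dx/(2\sqrt\Delta)$, and set $w(x)=W^{AB}p_Ap_B$. Then

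$$
\xi''=-\sqrt\Delta\,\partial_xV=\sqrt\Delta\,\big[w'(x)-m^2G'(\Sigma)\big].\tag{5}
$$

Moreover $x'^2=4\mathcal X$, where

$$
\mathcal X=M^{AB}p_Ap_B-\Delta\,(k+m^2G),\qquad M=-\Delta h^{-1},\qquad k=\Delta_\theta p_\theta^2 .\tag{6}
$$

Below, $\mathcal X$ is regarded as a function of $x$, with $\theta$ and $k\geq0$ held fixed.

By (P3), the motion separates if $m=0$, if the charges are equal, or if $a^2=b^2$. In these *separable cases* the $\theta$-dependent part of (4) is conserved, so the function $\mathcal X(x)$ is the same at every point of the orbit.

## III. The radial potential

### A. A barrier behind the horizon

Fix $0<\theta<\pi/2$. By (P1),

$$
M=c\,G^3\operatorname{adj}h,\qquad c=\frac{\chi_a^2\chi_b^2}{\Delta_\theta\sin^2\theta\cos^2\theta}>0 .\tag{7}
$$

For distinct $Q_i$, the poles in (3) are simple and have residues of rank at most one, so $\operatorname{adj}h$ has at most simple poles. It is also bounded at infinity. Hence $M$ is a polynomial in $x$ of degree at most three. The same holds for coinciding charges by continuity.

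**Lemma 1.** *The matrix $M(x_+)$ is positive semidefinite, and $M^{tt}(x_+)>0$. There is a point $x_*\in[x_s,x_+)$ at which $\Delta\ge0$ and $M$ is negative semidefinite.*

*Proof.* Let $\nu_1\le\nu_2\le\nu_3$ be the eigenvalues of the matrix $(h_{AB})$. Those of $M$ are $cG^3$ times

$$
\nu_2\nu_3,\qquad \nu_1\nu_3,\qquad \nu_1\nu_2 .
$$

At $x_+$ the angular block is positive definite, so $\nu_2>0$. Since $\det h=0$ there, $\nu_1=0$, and $M(x_+)$ is positive semidefinite. The entry $M^{tt}$ is $cG^3$ times the determinant of the angular block, so it is positive.

Choose $x_0\in(x_s,x_+)$ with $\nu_2(x_0)>0$. Suppose first that the $Q_i$ are distinct and $a^2\ne b^2$. There are two cases.

*(i) The eigenvalue $\nu_2$ vanishes at some $x_*\in(x_s,x_0)$.* Then $\Delta(x_*)=0$ by (P1). The three products above are $0$, $\nu_1\nu_3\le0$ and $0$, as required.

*(ii) The eigenvalue $\nu_2$ is positive on $(x_s,x_0]$.* By (3),

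$$
h=-\frac{K_1^2}{D_1(x-x_s)}+O(1)\qquad\text{as }x\downarrow x_s,
$$

with $D_1>0$ and $K_1\ne0$. Thus $\nu_1\to-\infty$, while $\nu_3$ stays bounded above. Near $x_s$ one therefore has $\nu_1<0<\nu_2\le\nu_3\le{\rm const}$, and $\Delta>0$ by (P1). Two eigenvalues of $M$ are negative there. The third, $cG^3\nu_2\nu_3$, tends to zero with $G$. Hence $x_*=x_s$ has the required properties.

This argument used only $x_0>x_s$ and $\nu_2(x_0)>0$. Both conditions survive small changes of the parameters, whether or not a horizon does. For the remaining parameter values, approximate them by generic ones and take a convergent subsequence of the points $x_*\in[x_s,x_0]$. The required inequalities pass to the limit. ∎

### B. Convexity outside the horizon

**Lemma 2.** *Let $P$ be a real polynomial of degree at most four, with non-negative $x^4$ coefficient. Suppose that $x_*<x_+$ and $P(x_*)\le0\le P(x_+)$. Then $P/[(x-x_*)(x-x_+)]$ is either affine or has positive second derivative at every $x>x_+$.*

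*Proof.* Partial fractions give

$$
\frac{P}{(x-x_*)(x-x_+)}=P_2(x)+\frac{B_+}{x-x_+}+\frac{B_*}{x-x_*},\tag{8}
$$

where $P_2$ is a polynomial of degree at most two with $P_2''\geq0$, and

$$
B_+=\frac{P(x_+)}{x_+-x_*}\ge0,\qquad B_*=-\frac{P(x_*)}{x_+-x_*}\ge0 .
$$

The second derivative of each term is either identically zero or everywhere positive. ∎

For unequal charges, the mass term in (6) is not a polynomial. It is, however, concave. Let $\langle\cdot\rangle$ denote the average over $i$, and let $u_i=1/(\Sigma+Q_i)$. Then

$$
G'=G\langle u\rangle\ge1,\qquad G''=-G\left(\langle u^2\rangle-\langle u\rangle^2\right)\le0 .\tag{9}
$$

The first inequality is that between the arithmetic and geometric means. Both are strict for unequal charges.

**Proposition.** *Assume $m=0$ or $\Lambda\ge0$. For any $\theta$, $p_A$ and $k\ge0$, the function*

$$
T(x)=\frac{\mathcal X(x)}{(x-x_*)(x-x_+)}\tag{10}
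$$

*is either affine or satisfies $T''>0$ throughout $I$. If $m>0$ and the charges are unequal, then $T''>0$.*

*Proof.* Fix $x_0\in I$, and let $L(\Sigma)$ be the tangent line to $G$ at $\Sigma_0=x_0+y$. By concavity, $L\ge G\ge0$ for all $\Sigma\ge-Q_1$. Define $\mathcal X_L$ and $T_L$ by replacing $G$ with $L$ in (6) and (10).

The polynomial $\mathcal X_L$ has degree at most four, and its $x^4$ coefficient is $-\gamma m^2G'(\Sigma_0)\ge0$. Lemma 1 gives $\mathcal X_L(x_*)\le0\le\mathcal X_L(x_+)$, so Lemma 2 applies to $T_L$.

If $m=0$ or the charges are equal, then $T=T_L$ and the claim follows. Otherwise,

$$
T-T_L=\frac{m^2\Delta\,(L-G)}{(x-x_*)(x-x_+)}
$$

has a double zero at $x_0$ with positive second derivative. Hence $T''(x_0)>T_L''(x_0)\ge0$.

On the axis $\theta=0$ one has $\Phi=0$, and $\mathcal X$ is the limit of its off-axis values. Take a sequence $\theta\to0$ along which $x_*$ converges to some $x_*\le x_+$. The numbers $B_+$ and $B_*$ stay bounded, because they are non-negative and their sum is the $1/x$ coefficient of $T_L$ at infinity. Thus (8) passes to the limit, and so does the rest of the argument. The axis $\theta=\pi/2$ is analogous. ∎

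## IV. Timelike geodesics

Throughout this section $m>0$ and $\Lambda\ge0$. The restriction on $\Lambda$ is necessary, since stable timelike orbits exist for $\Lambda<0$ even without charge [20].

### A. No potential wells

For given $(E,\Phi,\Psi,m)$, the motion takes place in the region $V\le0$ of the $(x,\theta)$ plane. A *potential well* is a compact connected component of this region. Such wells are what confine the stable bound orbits of [8].

Apply the Proposition with $k=0$, so that $\mathcal X=-\Delta V$. On each line of constant $\theta$, the forbidden set $\{V>0\}=\{T<0\}$ is an interval, possibly empty, because $T$ is convex. Every allowed point is therefore joined to one end of $I$ by an allowed radial segment. Hence there are no potential wells.

### B. The separable cases

Here the orbit obeys $x'^2=4\mathcal X(x)$ and $x''=2\mathcal X'(x)$ with a fixed function $\mathcal X$. Suppose it is bound, and let $x_1<x_2$ be the infimum and supremum of $x$. Then $\mathcal X(x_1)=\mathcal X(x_2)=0$, since otherwise the orbit would cross one of these values. Convexity gives $T\le0$ on $[x_1,x_2]$, so $x'\equiv0$, which is a contradiction. No bound orbit exists.

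On a spherical orbit $T=T'=0$. By the Proposition, either $\mathcal X''>0$ there or $\mathcal X\equiv0$. In the first case radial perturbations grow as $\exp(\sqrt{2\mathcal X''}\,\tau)$. The second case is discussed in Sec. VII.

### C. Unequal charges and unequal spins

Now let the charges be unequal and $a^2\ne b^2$. If $x$ is constant along an orbit, (5) shows that $G'(x+y)$ is constant. Since $G'$ is strictly decreasing, $y$ is constant, and hence so is $\theta$. In summary,

$$
x\ \text{constant}\quad\Longrightarrow\quad\theta\ \text{constant}.\tag{11}
$$

A spherical orbit is thus a critical point of $V$ with $V=0$. The Proposition gives $\partial_x^2V<0$ there. The kinetic term in (4) is positive definite, so the linearised motion has an exponentially growing solution.

For the rest of this section $\Lambda=0$, and $\Delta=(x-x_+)(x-x_-)$ with $x_-\le x_+$. Lemma 1 then implies $x_*\le x_-$. By asymptotic flatness, $M^{AB}p_Ap_B=E^2x^3+O(x^2)$. Hence $\Delta w$ is a polynomial of degree at most three, with $x^3$ coefficient $E^2$ and value $n_0=M^{AB}(x_+)p_Ap_B\ge0$ at the horizon. Put $\zeta=x-x_+$ and $d=x_+-x_-$. For some constant $n_1$,

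$$
w=E^2x+{\rm const}+\frac{n_0+n_1\zeta}{\zeta(\zeta+d)},\qquad 
w'=E^2-\frac{j(\zeta)}{(\zeta+d)^2},\qquad j=n_0\frac{2\zeta+d}{\zeta^2}+n_1 .\tag{12}
$$

**No bound orbits for $|E|\le m$.** At a point $(x_0,\theta_0)$ of a geodesic, apply the Proposition with $k=-V(x_0,\theta_0)\ge0$. With this choice $\mathcal X(x_0)=0$, so

$$
w'-m^2G'=-\partial_xV=T'(x_0)\,\frac{x_0-x_*}{x_0-x_-}.
$$

The last factor is at least one. Convexity of $T_L$ gives

$$
T'(x_0)=T_L'(x_0)\le T_L'(\infty)=E^2-m^2G'(\Sigma_0).
$$

Consequently, at every point of every timelike geodesic,

$$
E^2\le m^2G'\quad\Longrightarrow\quad w'\le E^2 .\tag{13}
$$

For $|E|\le m$, Eqs. (5), (9) and (13) yield

$$
\xi''\le-\sqrt\Delta\,(m^2G'-E^2)<0 .\tag{14}
$$

The right-hand side is bounded away from zero on compact subintervals of $I$. The geodesic therefore cannot remain in such an interval for an infinite time, and it is not bound.

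If $|E|<m$, the allowed region is bounded in $x$, because $\liminf_{x\to\infty}V/G\ge m^2-E^2$ uniformly in $\theta$. The concave function $\xi$ is monotone near each end of the orbit, and (14) excludes a limit of $x$ inside $I$. Thus $x\to x_+$ in both time directions. The derivation of this last statement applies to all charges and spins.

**Bound orbits for $|E|>m$.** It is first shown that $-g^{tt}>1$ throughout the exterior. Apply the Proposition with $E=m=1$ and $\Phi=\Psi=k=0$, so that $\mathcal X=\Delta G\,(-g^{tt}-1)$. The expression for $g_{tt}$ in Sec. II, together with $g_{t\phi},g_{t\psi}=O(1/x)$, gives

$$
\lim_{x\to\infty}T=\mu+\tfrac23(Q_1+Q_2+Q_3)>0 .
$$

A convex function with a finite limit at infinity is non-increasing. Hence $T>0$ on $I$, as claimed.

Now take any $|E|>m$, with $\Phi=\Psi=0$. Such geodesics pass smoothly through the axes, so $\theta$ may be treated as a periodic variable. Since $V=G\,(E^2g^{tt}+m^2)<0$,

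$$
\xi'^2+\theta'^2=-V>0\quad\text{everywhere}.\tag{15}
$$

Here $n_0=E^2M^{tt}(x_+)>0$, so (12) gives $w'\to-\infty$ at the horizon. At infinity, $w'-m^2G'\to E^2-m^2>0$. By (5), there are $x_1<x_2$ in $I$ such that, for all $\theta$, one has $\xi''<0$ when $x\le x_1$ and $\xi''>0$ when $x\ge x_2$. The disjoint open sets

$$
\mathcal O_-=\{x<x_1,\ \xi'<0\},\qquad \mathcal O_+=\{x>x_2,\ \xi'>0\}
$$

are therefore forward invariant.

The next step is a shooting argument of Ważewski type [21]. By (15), there is a continuous path of initial data satisfying the constraint, with $x\in[x_1,x_2]$, that starts with inward motion at $x_1$ and ends with outward motion at $x_2$. The data whose orbits enter $\mathcal O_-$, and those whose orbits enter $\mathcal O_+$, form disjoint non-empty open subsets of this path. By connectedness, some orbit enters neither set. That orbit stays in $[x_1,x_2]$ for all $\tau\ge0$.

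The constraint surface over $[x_1,x_2]$ is compact. The $\omega$-limit set of this orbit therefore contains an orbit that stays in $[x_1,x_2]$ for all $\tau\in\mathbb R$. If its radius were constant, (11) would contradict (15). It is thus a bound timelike geodesic of energy $E$.

**The width of a bound orbit.** Consider any bound timelike geodesic. Its closure in the reduced phase space is compact and invariant. Let $x$ attain its minimum $X_1$ and maximum $X_2$ on this closure at points where $y=y_1$ and $y=y_2$. At these points $\xi''\ge0$ and $\xi''\le0$, respectively, so

$$
w'(X_1)\ge m^2G'(X_1+y_1),\qquad w'(X_2)\le m^2G'(X_2+y_2).\tag{16}
$$

One has $w'(X_2)\le E^2$. This follows from (16) if $m^2G'\le E^2$ at that point, and from (13) otherwise. Hence $j\ge0$ at $X_2$.

Since $j$ is non-increasing, $j/(\zeta+d)^2$ is non-negative and non-increasing up to $X_2$. By (12), $w'(X_1)\le w'(X_2)$. Then (16) and the strict decrease of $G'$ give $X_1+y_1\ge X_2+y_2$. Therefore

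$$
r_{\max}^2-r_{\min}^2=X_2-X_1\le|a^2-b^2| .\tag{17}
$$

## V. No bound null geodesics

For $m=0$ the motion separates for all charges and spins, and the Proposition holds for either sign of $\Lambda$. The argument of Sec. IV B then applies without change. No null geodesic is bound, and every spherical photon orbit is exponentially unstable unless $\mathcal X\equiv0$.

For $\Lambda<0$, a ray that reaches the conformal boundary leaves every compact interval of $I$. It is not counted as bound, and no reflecting boundary condition is imposed.

## VI. Charged particles

### A. No bound orbits in minimal supergravity

The CCLP solution is the equal-charge member of the family, up to a change of parameters and radial coordinate [18]. It is treated here in its own parametrisation [10], with $y$, $\Sigma$, $\Delta_\theta$, $\chi_{a}$, $\chi_b$ and $\eta$ defined as before:

$$
ds^2=\eta+\frac{(\mu+2\gamma abq)\Sigma-q^2}{\Sigma^2}\kappa^2-\frac{2q}{\Sigma}\kappa\,\sigma+\Sigma\left(\frac{dx^2}{4D}+\frac{d\theta^2}{\Delta_\theta}\right),\qquad A=\frac{\sqrt3\,q}{\Sigma}\kappa .
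$$

Here

$$
\kappa=\frac{\Delta_\theta\,dt}{\chi_a\chi_b}-\frac{a\sin^2\theta\,d\phi}{\chi_a}-\frac{b\cos^2\theta\,d\psi}{\chi_b},\qquad \sigma=b\sin^2\theta\,d\phi+a\cos^2\theta\,d\psi,
$$

$$
\Pi=(x+a^2)(x+b^2)(1+\gamma x),\qquad D=\Pi+q^2+2abq-\mu x .
$$

The horizon is a zero $x_+>0$ of $D$. Consider a particle of mass $m>0$ and charge $e$, with kinetic momentum $p-eA$. Define

$$
N=abE-b\Phi-a\Psi,\qquad F_0=\Pi\left[\frac{E}{1+\gamma x}-\frac{a\Phi}{x+a^2}-\frac{b\Psi}{x+b^2}\right],\qquad F=F_0+qN+\sqrt3\,eq\,x ,
$$

$$
v(x)=-\frac{\chi_a\chi_bE^2x}{1+\gamma x}+(b^2-a^2)\left(\frac{\chi_a\Phi^2}{x+a^2}-\frac{\chi_b\Psi^2}{x+b^2}\right).
$$

The Hamilton-Jacobi equation separates [13]. The sum of Eqs. (45) and (46) of [17] reads

$$
4Dp_x^2+\Delta_\theta p_\theta^2+m^2\Sigma+v(x)-v(-y)+\frac{F_0^2}{x\Pi}-\frac{F^2}{xD}=0 ,\tag{18}
$$

with degenerate parameter values understood by continuity.

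The rational function $v+F_0^2/(x\Pi)-N^2/x$ is bounded at infinity, and its residues at $0$, $-a^2$, $-b^2$ and $-1/\gamma$ vanish. It is therefore constant. Use this fact at both $x$ and $-y$, and note that

$$
\Pi(-y)=-(a^2-b^2)^2\Delta_\theta\sin^2\theta\cos^2\theta\le0 .
$$

Equation (18) becomes $x'^2=4\mathcal X$, where Mino time is now defined with $\Sigma$ in place of $G$, and

$$
\mathcal X=\frac{F^2-DZ}{x},\qquad Z=m^2x^2+\mathcal Kx+N^2 .\tag{19}
$$

The constant of motion $\mathcal K$ is

$$
\mathcal K=\Delta_\theta p_\theta^2+\frac{N^2+Y^2}{y}+m^2y\ \ge0,\qquad 
Y=\frac{E(a^2-b^2)\sin^2\theta\cos^2\theta-\Delta_\theta(a\Phi\cos^2\theta-b\Psi\sin^2\theta)}{\sqrt{\Delta_\theta}\,\sin\theta\cos\theta}.
$$

Since $F(0)=(ab+q)N$ and $D(0)=(ab+q)^2$, the function $\mathcal X$ is a polynomial. It has degree at most four, with $x^4$ coefficient $-\gamma m^2$, and $\mathcal X(x_+)=F(x_+)^2/x_+\ge0$. An inner barrier is found as follows.

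*(i) If $N\ne0$,* then $y>0$ along the orbit, and

$$
Z(-y)=-y\Delta_\theta p_\theta^2-Y^2\le0<Z(0).
$$

Thus $Z$ has a zero $x_*\in[-y,0)$, at which $\mathcal X(x_*)=F(x_*)^2/x_*\le0$.

*(ii) If $N=0$,* then $\mathcal X(0)=-(ab+q)^2\mathcal K\le0$, and one takes $x_*=0$.

For $\Lambda\ge0$, Lemma 2 now applies to $\mathcal X$, and the argument of Sec. IV B goes through. There is no bound orbit for any value of $e/m$, and spherical orbits are exponentially unstable unless $\mathcal X\equiv0$.

### B. Magnetic trapping for unequal charges

The preceding result does not extend to unequal charges. In (1), take $\Lambda=0$, $s_1=0$, $s_2s_3\ne0$ and $ab\ne0$. By (2), the first gauge field is a magnetic dipole,

$$
A_1=\frac{\mu s_2s_3}{\Sigma}\left(b\sin^2\theta\,d\phi+a\cos^2\theta\,d\psi\right).
$$

It traps particles by Störmer's mechanism [22], as follows.

Choose a closed disc in the $(x,\theta)$ plane, off the axes and outside the ergoregion. From its centre, launch a massive particle with any timelike velocity having $x'\ne0$, and let it carry charge $e$ under $A_1$ only. The Killing components of its kinetic momentum are

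$$
\pi_A=\pi_A^{(0)}-e\,\delta A_A ,
$$

where $\pi^{(0)}$ is their initial value and $\delta A$ is the difference between $A_1$ and its value at the centre.

The two components of $A_1$ determine $\Sigma$ and $\theta$, so $\delta A\ne0$ on the boundary of the disc. This covector annihilates the timelike vector $\partial_t$, and is therefore spacelike. On the boundary,

$$
g^{AB}\pi_A\pi_B+m^2\ge C_1e^2-C_2|e|-C_3,\qquad C_1>0,
$$

with constants independent of $e$. For large $|e|$ the right-hand side is positive, so the boundary is forbidden and the orbit is bound.

This strict inequality survives small changes of the initial data and of the black hole parameters, including $s_1$. The trapping is thus stable, and it occurs for an open set of black holes.

## VII. A caveat: degenerate horizons

The case $\mathcal X\equiv0$ was set aside above. It gives no bound orbits, since then $x'=0$, but it gives spherical orbits that are only neutrally stable. It can occur only if the horizon is degenerate.

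To see this for geodesics, let $\hat h$ be the angular block of $h$ and $J=(\Phi,\Psi)$. On an axis, omit the collapsed angle. Completing the square in $E$ and using (P1) gives, near $x_+$,

$$
\mathcal X=\beta\,(E-\omega\cdot J)^2-\Delta\left[\hat h^{-1}(J,J)+k+m^2G\right],
$$

where $\beta>0$ and $\omega$ are smooth. If $\mathcal X\equiv0$, the first term has a double zero at $x_+$. When $\Delta'(x_+)\ne0$, the bracket must then vanish at $x_+$. This forces $J=k=m=0$, and then $E=0$, so the momentum would be zero.

For the charged particles of Sec. VI A, $\mathcal X\equiv0$ means $F^2=DZ$. Since $Z(x_+)>0$, the function $D$ must have a multiple zero at $x_+$.

The exception is realised already in extremal MP. In Sec. VI A, take $q=\gamma=0$, $a=b$ and $\mu=4a^2$, with $E=m$, $\Phi=\Psi=am$, $\theta=\pi/4$ and $p_\theta=0$. Then

$$
D=(x-a^2)^2,\qquad Z=m^2(x+a^2)^2,\qquad F=m(x^2-a^4),
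$$

so $\mathcal X\equiv0$, and there is a spherical orbit at every radius.

## VIII. Conclusions and discussion

The results above can be collected as follows.

**Theorem.** *Consider the exterior of a regular black hole of the family (1), extremal or not.*

1. *For any $\Lambda$, there are no bound null geodesics.*
2. *For $\Lambda\ge0$, timelike geodesics have no potential wells. None is bound if the charges are equal or $a^2=b^2$.*
3. *For $\Lambda=0$, a bound timelike geodesic of energy $E$ and mass $m$ exists if and only if the charges are unequal, $a^2\ne b^2$ and $|E|>m$. Every such geodesic satisfies $r_{\max}^2-r_{\min}^2\le|a^2-b^2|$. Every timelike geodesic with $|E|<m$ approaches the horizon in both time directions.*
4. *For the CCLP black hole with $x_+>0$ and $\Lambda\ge0$, no massive particle of any charge is bound. In contrast, an open set of asymptotically flat black holes with unequal charges stably traps charged particles.*

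*In items 1 and 2, and for the CCLP black hole of item 4, every spherical orbit is exponentially unstable, unless the horizon is degenerate and $\mathcal X\equiv0$.*

Within supergravity, this answers the question raised in [5]. Charge does change the behaviour of neutral particles, but in the asymptotically flat case it does so exactly when it destroys separability. The resulting bound geodesics are unlike those of Kerr. They have enough energy to reach infinity, lie in no potential well, and are confined to the shell (17). For photons the MP picture survives unchanged, so no stable photon orbit is available to accumulate energy.

Two questions are left open. First, the theorem does not decide whether some of the bound geodesics in item 3 are dynamically stable, since a non-integrable system can have stable orbits without a potential well. Second, rotating black holes of pure Einstein-Maxwell theory are not covered, because the proof relies on the pole structure (3) of the exact solutions.
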